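\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator*{\esssup}{esssup}

\begin{document}

\title{Dynamic risk measures under model uncertainty:\\ a short proof of the dual representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bion-Nadal and Kervarec proved that a dynamic risk measure on $L^1(c)$, the space attached to a possibly non dominated set of probability measures, has a countable dual representation if and only if it is strongly convex. We give a short self-contained proof, in which one application of the Hahn--Banach theorem produces an optimal measure for each position. The proof also shows that strong convexity follows from the axioms. Thus every dynamic risk measure on $L^1(c)$ has the representation, and the essential supremum is always attained. An example shows which filtration must be used in the statement.
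\end{abstract}

\section{Introduction}

In \cite{BK1}, J.~Bion-Nadal and M.~Kervarec associated a canonical class of probability measures to every weakly relatively compact set of models. Any measure $P$ of this class determines the elements of the corresponding Banach space $L^1(c)$. In \cite{BK2} they used $P$ to study dynamic risk measures $\rho_{st}:L^1_t(c)\to L^1_s(c)$. Their main result, Theorem~1 of \cite{BK2}, is the equivalence of four properties: strong convexity of $\rho_{st}$, strong convexity of its acceptance set, a dual representation by countably many probability measures, and a dual representation by all admissible probability measures.

Their proof follows the method used on a fixed probability space by K.~Detlefsen and G.~Scandolo \cite{DS} and J.~Bion-Nadal \cite{BN}; see also J.~Bion-Nadal and G.~Di Nunno \cite{BDN}. One represents the static risk measure $E_P\circ\rho_{st}$, and then shows that its penalty is the expectation of the conditional penalty. This exchanges an expectation with an essential supremum, and requires an upward directed family. Since $L^1(c)$ need not contain indicator functions, the acceptance set is enlarged in \cite{BK2} to obtain such a family, and continuous partitions of unity are used to return to the original set. Countability comes from Theorem~3.3 of \cite{BK1}, which rests on Fenchel duality and on the minimization of the penalty over weak* compact sets.

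Related results have been obtained in other frameworks. D.~Filipovi\'c et al.\ \cite{FKV} apply vector valued convex analysis to conditional risk measures on $L^p$ spaces. D.~Bartl \cite{Ba} represents conditional expectations that are defined pointwise, by means of Choquet's theorem. X.~Li and M.~Hu \cite[Section 3]{LH} consider a class of convex expectations dominated by a $G$-expectation. They obtain an optimal measure for the static problem from a supporting hyperplane, and show that it is conditionally optimal, again through the exchange described above.

The aim of this paper is to prove the theorem without this exchange and without any static representation theorem. We take a subgradient $Q$ of $E_P\circ\rho_{st}$ at a position $X$ and test it in the directions $f(X-Y)$, where $f$ is continuous and known at time $s$. This shows directly that $Q$ is conditionally optimal at $X$. The measures obtained along a dense sequence of positions then give the countable representation.

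We also show that strong convexity always holds, so the four properties are true for every dynamic risk measure. The corresponding fact on $L^\infty$ is well known, and comes from the local property, which is proved with indicator functions \cite{DS,CDK}. Its linear counterpart on spaces of continuous functions is the averaging identity for positive projections of J.~L.~Kelley \cite{Ke} and G.~L.~Seever \cite{Se}.

One point of the statement must be made precise. The filtration is called right continuous in \cite{BK2}, but the proof given there approximates events at time $s$ by continuous functions of the path up to time $s$. That step concerns the $\sigma$-algebra generated by these functions, and this is the $\sigma$-algebra used here. With its right continuous enlargement the equivalence is false.

Section \ref{secdyn} contains the definitions and the classical theorems that we use. In Section \ref{seccont} we prove continuity, together with two standard properties of $L^1_t(c)$. Section \ref{secrep} is devoted to the representation theorem, and Section \ref{secex} to the counterexample for the right continuous filtration. No result on risk measures or capacities is assumed.

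\section{Dynamic risk measures}
\label{secdyn}

The framework is that of \cite{BK2}. The space $\Omega$ consists of the continuous, or of the c\`adl\`ag, paths from $[0,\infty[$ to $\R^d$ starting at $0$. Let $\Pi_t:\Omega\to\Omega_t$ be the restriction to $[0,t]$ in the first case and to $[0,t[$ in the second. Here $\Omega_0$ is a point and $\Omega_\infty=\Omega$. Put
$$\C_t=\{f\circ\Pi_t\;|\;f\in\C_b(\Omega_t)\},\qquad \B_t=\Pi_t^{-1}(\B(\Omega_t))=\sigma(\C_t).$$
In this framework the spaces $\Omega_t$ carry Polish topologies for which $\C_s\subset\C_t\subset\C_b(\Omega)$ when $s\le t$. We use nothing else about them.

Let $\PP$ be a weakly relatively compact set of probability measures on $\Omega$, let $1\le p<\infty$, and set
$$c(f)=\sup_{R\in\PP}E_R(|f|^p)^{1/p},\qquad f\in\C_b(\Omega).$$
The separated completion of $\C_b(\Omega)$ for $c$ is denoted $L^1(c)$, and $L^1_t(c)$ is the closure of $\C_t$ in it. The lattice operations and the product by a given $f\in\C_t$ extend by continuity, and $L^1_t(c)$ is a Banach lattice.

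A probability measure $Q$ on $\B_t$ \emph{belongs to the dual of $L^1_t(c)$} if $E_Q(|f|)\le Kc(f)$ on $\C_t$ for some constant $K$. The inclusion of $\C_t$ then extends to a continuous map $L^1_t(c)\to L^1(\Omega,\B_t,Q)$, which preserves lattice operations and products by elements of $\C_t$. We regard elements of $L^1_t(c)$ as random variables through this map. For $s\le t$, those of $L^1_s(c)$ are $\B_s$-measurable and depend only on the restriction of $Q$ to $\B_s$.

Throughout, $P$ is a given probability measure in the \emph{canonical $c$-class}. Thus $P$ belongs to the dual of $L^1(c)$, and an element of $L^1(c)$ which vanishes $P$ a.s.\ is zero. Applying this to $(X-Y)^+$ gives
\begin{equation}
X\le Y\ \text{ in }L^1(c)\quad\Longleftrightarrow\quad X\le Y\quad P\text{ a.s.}
\label{order}
\end{equation}

\begin{definition}
A dynamic risk measure on $L^1(c)$ is a family of maps $\rho_{st}:L^1_t(c)\to L^1_s(c)$, $0\le s\le t\le\infty$, such that, for $X,Y\in L^1_t(c)$:
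\begin{enumerate}
\item (monotonicity) $\rho_{st}(X)\ge\rho_{st}(Y)$ if $X\le Y$;
\item (translation invariance) $\rho_{st}(X+Z)=\rho_{st}(X)-Z$ for $Z\in L^1_s(c)$;
\item (convexity) $\rho_{st}(\lambda X+(1-\lambda)Y)\le\lambda\rho_{st}(X)+(1-\lambda)\rho_{st}(Y)$ for real $\lambda\in[0,1]$.
\end{enumerate}
\end{definition}

Besides the theorems of Prokhorov and Dini, we use three classical facts.
\begin{itemize}
\item \emph{Hahn--Banach} \cite[Theorem 5.53]{AB}. Let $\Phi$ be a real valued convex function on a real vector space. A linear form on a subspace, dominated there by $\Phi$, extends to a linear form dominated by $\Phi$ on the whole space.
\item \emph{Daniell--Stone} \cite[Theorem 4.5.2]{Du}. Let $\ell$ be a positive linear form on a vector lattice $\mathcal L$ of bounded functions containing the constants. If $\ell(1)=1$, and $\ell(f_n)\to0$ whenever $f_n\downarrow0$ pointwise, then $\ell$ is the expectation under a probability measure on $\sigma(\mathcal L)$.
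\item \emph{Test functions.} A finite signed measure $\mu$ on $\B_s$ is non negative if $\int f\,d\mu\ge0$ for all $f\in\C_s$ with $0\le f\le1$. Indeed, its image on the metric space $\Omega_s$ is then non negative on closed sets, hence on Borel sets by regularity \cite[Section 1]{Bil}.
\end{itemize}

\section{Continuity of dynamic risk measures}
\label{seccont}

The next proposition contains Theorem~2 of \cite{BK2}. Its proof is the usual Namioka--Klee argument; see \cite{BF} and \cite[Lemma A.8]{DKN}.

\begin{proposition}
\label{propcont}
Every convex non increasing map $\varphi$ from $L^1_t(c)$ to a Banach lattice is continuous. In particular $\rho_{st}$ and all positive linear forms on $L^1_t(c)$ are continuous.
\end{proposition}

\noindent{\bf Proof}
Fix $X$ and put $\psi(H)=\varphi(X+H)-\varphi(X)$. It suffices to show that every sequence $H_n\to0$ has a subsequence along which $\psi(H_n)\to0$. We may therefore assume that $c(H_n)\le2^{-n}$, so that $W=\sum_{n\ge1}n|H_n|$ belongs to $L^1_t(c)$. Monotonicity, convexity and $\psi(0)=0$ give
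$$\psi(\pm H_n)\le\psi(-W/n)\le\psi(-W)/n,\qquad -\psi(H_n)\le\psi(-H_n).$$
Hence $|\psi(H_n)|\le\psi(-W)/n$, which tends to $0$ in norm. \hfill$\square$

\medskip
The following lemma is standard; compare \cite[Section 2]{BK1}.

\begin{lemma}
\label{lemspace}
\begin{enumerate}
\item The space $L^1_t(c)$ is separable.
\item Every positive linear form $\ell$ on $L^1_t(c)$ with $\ell(1)=1$ is the expectation under a probability measure in the dual of $L^1_t(c)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof}
By Prokhorov's theorem there are compact sets $K_m\subset\Omega$ with $R(K_m^c)\le m^{-p}$ for all $R\in\PP$. Thus
\begin{equation}
c(f)\le\sup_{K_m}|f|+\|f\|_\infty/m,\qquad f\in\C_b(\Omega).
\label{tight}
\end{equation}
1. Let $U=\{f\in\C_t\;|\;\|f\|_\infty\le1\}$. As $\C(K_m)$ is separable, $U$ has a countable subset $U_m$ which is dense for uniform convergence on $K_m$. By (\ref{tight}), $\bigcup_mU_m$ is dense in $U$ for $c$. Its integer multiples are then dense in $L^1_t(c)$.

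\noindent 2. The form $\ell$ is continuous by Proposition \ref{propcont}. If $f_n\downarrow0$ in $\C_t$, then $c(f_n)\to0$ by (\ref{tight}) and Dini's theorem, so $\ell(f_n)\to0$. The Daniell--Stone theorem gives $Q$ with $\ell=E_Q$ on $\C_t$. Since $E_Q(|f|)\le\|\ell\|\,c(f)$, the measure $Q$ belongs to the dual, and $\ell=E_Q$ on $L^1_t(c)$ by density. \hfill$\square$

\section{Representation of dynamic risk measures}
\label{secrep}

We fix $0\le s\le t\le\infty$ and write $\rho=\rho_{st}$.

\begin{definition}
Let $\Q_{s,t}(P)$ be the set of probability measures in the dual of $L^1_t(c)$ which coincide with $P$ on $\B_s$. The acceptance set and the minimal penalty of $Q\in\Q_{s,t}(P)$ are
$$\A_{st}=\{Y\in L^1_t(c)\;|\;\rho(Y)\le0\},\qquad \alpha^m_{st}(Q)=\esssup_{Y\in\A_{st}}E_Q(-Y|\B_s).$$
\end{definition}

For $\B_s$-measurable variables, ``$Q$ a.s.'' and ``$P$ a.s.'' have the same meaning, and all essential suprema are taken in this sense. Every $Y+\rho(Y)$ belongs to $\A_{st}$, and $-Y\le-Y-\rho(Y)$ when $Y\in\A_{st}$. Therefore
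\begin{equation}
\alpha^m_{st}(Q)=\esssup_{Y\in L^1_t(c)}\big(E_Q(-Y|\B_s)-\rho(Y)\big).
\label{pen}
\end{equation}
In particular, for all $Q\in\Q_{s,t}(P)$ and $X\in L^1_t(c)$,
\begin{equation}
E_Q(-X|\B_s)-\alpha^m_{st}(Q)\le\rho(X)\quad P\text{ a.s.}
\label{weak}
\end{equation}

\begin{theorem}
\label{thmrep}
Every dynamic risk measure on $L^1(c)$ has the four properties below. In particular they are equivalent, as stated in Theorem~1 of \cite{BK2}.
\begin{enumerate}
\item The map $\rho$ is strongly convex: for $X,Y\in L^1_t(c)$ and $f\in\C_s$ with $0\le f\le1$,
$$\rho(fX+(1-f)Y)\le f\rho(X)+(1-f)\rho(Y).$$
\item The set $\A_{st}$ is strongly convex: $fX+(1-f)Y\in\A_{st}$ for $X,Y\in\A_{st}$ and $f\in\C_s$ with $0\le f\le1$.
\item There is a sequence $(Q_n)$ in $\Q_{s,t}(P)$ such that, for every $X\in L^1_t(c)$,
$$\rho(X)=\sup_{n\in\N}\big(E_{Q_n}(-X|\B_s)-\alpha^m_{st}(Q_n)\big)\quad P\text{ a.s.}$$
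\item For every $X\in L^1_t(c)$,
$$\rho(X)=\esssup_{Q\in\Q_{s,t}(P)}\big(E_Q(-X|\B_s)-\alpha^m_{st}(Q)\big)\quad P\text{ a.s.}$$
\end{enumerate}
\end{theorem}

\noindent{\bf Proof}

\noindent{\it i) Strong convexity.}
Let first $X,Y\in\C_t$, and put $M=\|X-Y\|_\infty$. For every real $\lambda\in[0,1]$,
$$fX+(1-f)Y\ge\lambda X+(1-\lambda)Y-M|f-\lambda|.$$
Since $M|f-\lambda|\in\C_s$, the three axioms give
$$\rho(fX+(1-f)Y)\le\lambda\rho(X)+(1-\lambda)\rho(Y)+M|f-\lambda|.$$
Outside one $P$-null set this holds for all rational $\lambda\in[0,1]$. At each remaining point $\omega$, let $\lambda$ tend to $f(\omega)$. We obtain the inequality of {\it 1} $P$ a.s., hence in $L^1_s(c)$ by (\ref{order}). It extends to $X,Y\in L^1_t(c)$ by continuity of $\rho$. This proves {\it 1}, and {\it 2} follows at once.

\medskip
\noindent{\it ii) An optimal measure.}
Fix $X\in L^1_t(c)$. The function
$$\Phi(H)=E_P\big(\rho(X-H)-\rho(X)\big),\qquad H\in L^1_t(c),$$
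is real valued and convex, and it equals $E_P$ on $L^1_s(c)$. By the Hahn--Banach theorem, $E_P$ extends from $L^1_s(c)$ to a linear form $\ell\le\Phi$ on $L^1_t(c)$. This form is positive, because $\Phi(H)\le0$ for $H\le0$. By Lemma \ref{lemspace}, $\ell=E_Q$ for a probability measure $Q$ in the dual of $L^1_t(c)$. As $E_Q=E_P$ on $\C_s$, we have $Q\in\Q_{s,t}(P)$.

Let $Y\in L^1_t(c)$ and $f\in\C_s$ with $0\le f\le1$. Take $H=f(X-Y)$, so that $X-H=fY+(1-f)X$. By {\it i)}, and since $Q=P$ on $\B_s$,
$$E_Q\big(f(X-Y)\big)\le\Phi(H)\le E_Q\big(f(\rho(Y)-\rho(X))\big).$$
As $f$ is an arbitrary test function, $E_Q(X-Y|\B_s)\le\rho(Y)-\rho(X)$ a.s. In other words, the essential supremum in (\ref{pen}) is attained at $Y=X$:
\begin{equation}
\rho(X)=E_Q(-X|\B_s)-\alpha^m_{st}(Q)\quad P\text{ a.s.}
\label{att}
\end{equation}
Together with (\ref{weak}), this proves {\it 4}.

\medskip
\noindent{\it iii) A countable family.}
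Let $(X_n)$ be dense in $L^1_t(c)$, and let $Q_n$ be the measure given by {\it ii)} for $X_n$. By (\ref{att}), $\alpha^m_{st}(Q_n)$ is integrable. The affine map
$$g_n(X)=E_{Q_n}(-X|\B_s)-\alpha^m_{st}(Q_n)$$
satisfies $g_n\le\rho$ and $g_n(X_n)=\rho(X_n)$. Hence, for every $X\in L^1_t(c)$,
$$\rho(X)\ge g_n(X)=2g_n(X_n)-g_n(2X_n-X)\ge2\rho(X_n)-\rho(2X_n-X).$$
Choose indices $n_k$ with $X_{n_k}\to X$. Along them the right hand side tends to $\rho(X)$ in $L^1_s(c)$, hence in $L^1(P)$. Thus $\sup_ng_n(X)=\rho(X)$ $P$ a.s., which is {\it 3}. \hfill$\square$

\medskip
Equation (\ref{att}) also gives the following result. In Corollary~1 of \cite{BK2} it is obtained when $E_P\circ\rho_{st}$ is normalized and majorized by a sublinear risk measure.

\begin{corollary}
For every dynamic risk measure on $L^1(c)$ and every $X\in L^1_t(c)$, the essential supremum in property 4 is attained by some $Q_X\in\Q_{s,t}(P)$.
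\end{corollary}

\begin{remark}
The measures above may be taken on the whole of $\B(\Omega)$ and in the dual of $L^1(c)$. Indeed, on $L^1_t(c)$ the form $\ell$ is dominated by the convex function $H\mapsto\|\ell\|\,c(H^+)$. It therefore has a positive extension to $L^1(c)$, to which Lemma \ref{lemspace} applies with $t=\infty$.
\end{remark}

\section{Example: the right continuous filtration}
\label{secex}

We show that $\B_s$ cannot be replaced by $\B_{s+}=\bigcap_{u>s}\B_u$ in the conditional expectations and in the definition of $\Q_{s,t}(P)$.

Let $s<t$ and $d=1$. Consider the paths $x(u)=0$ and $y(u)=(u-s)^+$, and take $\PP=\{\delta_x,\delta_y\}$. The map $X\mapsto(X(x),X(y))$ identifies $L^1_u(c)$ with $\R^2$ for $u>s$, and with the constants for $u\le s$. The measure $P=\frac12(\delta_x+\delta_y)$ belongs to the canonical class. Define
$$\rho_{uv}(X)=\max\big(-X(x),-X(y)\big)\ \text{ if }u\le s,\qquad \rho_{uv}(X)=-X\ \text{ if }u>s.$$
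This is a sublinear, time consistent dynamic risk measure, and $\A_{st}=\{X\ge0\}$. Properties {\it 1} and {\it 2} do not involve the filtration, so they hold.

\begin{proposition}
For this risk measure, properties 3 and 4 fail when $\B_s$ is replaced by $\B_{s+}$.
\end{proposition}

\noindent{\bf Proof}
A probability measure in the dual of $L^1_t(c)$ is a convex combination of $\delta_x$ and $\delta_y$ on $\B_t$. The event
$$\{\omega\;|\;\omega(s+1/n)=0\text{ for all large }n\}$$
belongs to $\B_{s+}$ and contains $x$ but not $y$. Hence $P$ is the only such combination which agrees with $P$ on $\B_{s+}$. Moreover $E_P(-X|\B_{s+})=-X$ a.s., and the penalty of $P$ is $0$. Either representation would thus give $\rho_{st}(X)=-X$ $P$ a.s., which is false as soon as $X(x)\ne X(y)$. \hfill$\square$

\medskip
With $\B_s$, on the other hand, both $\delta_x$ and $\delta_y$ belong to $\Q_{s,t}(P)$ and have zero penalty. They represent $\rho_{st}$, in agreement with Theorem \ref{thmrep}.

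\begin{thebibliography}{99}

\bibitem{AB} C.~D.~Aliprantis and K.~C.~Border, \emph{Infinite Dimensional Analysis}, 3rd ed., Springer, 2006.

\bibitem{Ba} D.~Bartl, Conditional nonlinear expectations, \emph{Stochastic Process. Appl.} 130 (2020), 785--805.

\bibitem{BF} S.~Biagini and M.~Frittelli, On the extension of the Namioka--Klee theorem and on the Fatou property for risk measures, in \emph{Optimality and Risk: Modern Trends in Mathematical Finance}, Springer, 2009, 1--28.

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BN} J.~Bion-Nadal, Time consistent dynamic risk processes, \emph{Stochastic Process. Appl.} 119 (2009), 633--654.

\bibitem{BDN} J.~Bion-Nadal and G.~Di Nunno, Representation of convex operators and their static and dynamic sandwich extensions, arXiv:1412.2030.

\bibitem{BK1} J.~Bion-Nadal and M.~Kervarec, Risk measuring under model uncertainty, arXiv:1004.5524.

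\bibitem{BK2} J.~Bion-Nadal and M.~Kervarec, Dynamic risk measuring under model uncertainty: taking advantage of the hidden probability measure, arXiv:1012.5850.

\bibitem{CDK} P.~Cheridito, F.~Delbaen and M.~Kupper, Dynamic monetary risk measures for bounded discrete-time processes, \emph{Electron. J. Probab.} 11 (2006), 57--106.

\bibitem{DKN} R.~Denk, M.~Kupper and M.~Nendel, Convex semigroups on $L^p$-like spaces, arXiv:1909.02281.

\bibitem{DS} K.~Detlefsen and G.~Scandolo, Conditional and dynamic convex risk measures, \emph{Finance Stoch.} 9 (2005), 539--561.

\bibitem{Du} R.~M.~Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{FKV} D.~Filipovi\'c, M.~Kupper and N.~Vogelpoth, Approaches to conditional risk, \emph{SIAM J. Financial Math.} 3 (2012), 402--432.

\bibitem{Ke} J.~L.~Kelley, Averaging operators on $C_\infty(X)$, \emph{Illinois J. Math.} 2 (1958), 214--223.

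\bibitem{LH} X.~Li and M.~Hu, Maximum principle for stochastic optimal control problem under convex expectation, arXiv:2408.10587.

\bibitem{Se} G.~L.~Seever, Nonnegative projections on $C_0(X)$, \emph{Pacific J. Math.} 17 (1966), 159--166.

\end{thebibliography}

\end{document}
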